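# 2-spherical subgroups of Coxeter groups and sums of roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(W,S)$ be a Coxeter system with $S$ finite. We give a short proof of Caprace's theorem on the conjugacy classes of 2-spherical subgroups of $W$. A finite set of positive roots is moved to a position of least total height, and an elementary inequality bounds that height in terms of the Tits form. The same inequality gives the parallel wall theorem, its strong version, and Caprace's alternative for chains of roots with a linear lower bound.

## 1 Introduction

### 1.1 Counting 2-spherical subgroups

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and nonempty. Call a finite subset $T$ of a group *2-spherical* if $\langle t,t'\rangle$ is finite for all $t,t'\in T$, equal or not. A group generated by such a set is also called *2-spherical*. Write $\mathbb Z\text{-rk}(\Gamma)$ for the largest rank of a free abelian subgroup of $\Gamma$.

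Caprace and Mühlherr [CM] showed that $W$ acts cocompactly on the cube complex of Niblo and Reeves [NR] exactly when it has no irreducible affine parabolic subgroup of rank at least 3. Caprace then proved the following theorem, which is the main result of [Ca].

**Theorem A** (Caprace).

1. *The 2-spherical subgroups of $W$ fall into finitely many conjugacy classes if and only if $W$ has no irreducible affine parabolic subgroup of rank $\ge 3$.*
2. *The 2-spherical reflection subgroups without a nontrivial free abelian normal subgroup (equivalently, without an affine direct component) fall into finitely many conjugacy classes.*
3. *The 2-spherical subgroups $\Gamma$ without a nontrivial free abelian normal subgroup and with $\mathbb Z\text{-rk}(\Gamma)\ge\mathbb Z\text{-rk}(W)-1$ fall into finitely many conjugacy classes.*
4. *If all irreducible affine parabolic subgroups of rank $\ge3$ have finite centralizer, then the 2-spherical subgroups other than the infinite virtually abelian ones fall into finitely many conjugacy classes.*

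The proof in [Ca], the only one we know of, analyses the cubes of the Niblo–Reeves complex that lie far from the Cayley graph. It depends on a theorem about chains of roots, which depends on the strong parallel wall theorem, which depends in turn on a theorem about nested triangles. It also uses the parallel wall theorem of Brink and Howlett [BH], Krammer's results on free abelian subgroups [Kr], and Felikson's classification of Coxeter decompositions of hyperbolic triangles.

Our argument needs none of these. The four finiteness assertions are consequences of a single statement, in which $\operatorname{Pc}(T)$ is the smallest parabolic subgroup containing $T$.

**Theorem B.** *Up to conjugation, $W$ has only finitely many 2-spherical subsets $T$ such that $\operatorname{Pc}(T)$ has no affine component.*

Here is the idea. Let $v$ be the sum of the positive roots that belong to the finite groups $\operatorname{Pc}(t)$, $t\in T$. Linear algebra bounds the number of these roots, and hence bounds $|(v,v)|$. Conjugate $T$ so that $v$ has least height. Then $(v,\alpha_s)\le 1$ for the simple roots $\alpha_s$. On the polyhedron defined by these inequalities, the height of a sum of positive roots is controlled by $|(v,v)|$, unless its support has an affine component (Proposition 4). Only finitely many possibilities remain.

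### 1.2 Parallel walls

The proof of Theorem A is complete at the end of Section 4. In Section 5 we show that the two other theorems announced in the introduction of [Ca] also follow from Proposition 4. The first concerns walls of the Davis complex and was conjectured in [NR].

**Theorem C** (Caprace). *There is a constant $Q=Q(W,S)$ such that any two walls at distance at least $Q$ are separated by a third wall.*

On the way we reprove the theorem of Brink and Howlett in a few lines. A different, geometric proof of their theorem was recently given by Kristof-Tessier [KT].

### 1.3 Nested roots

Identify the roots of the standard root system with the half-spaces of the Davis complex.

**Theorem D.** *There is $\varepsilon=\varepsilon(W,S)>0$ such that every chain of roots $\gamma_0\subsetneq\dots\subsetneq\gamma_n$ with $n\ge1$ satisfies exactly one of the following:*

1. *$(\gamma_0,\gamma_n)\ge 1+\varepsilon n$.*
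2. *$(\gamma_0,\gamma_n)=1$, and the reflections $r_{\gamma_i}$ generate an infinite dihedral subgroup of an irreducible affine parabolic subgroup.*

In [Ca] this alternative is obtained with a lower bound of order $\sqrt n$ in the first case.

### 1.4 Sources

The set of reflections attached to $T$, the rank count in part 3 of Theorem A and the examples in part 1 are taken from [Ca].

Lemmas 1, 2 and 3 are essentially known, and we include their proofs. The lower bound in Lemma 1 is due to Brink [Br]. Lemma 2 is a version of [NR, Lemma 3], and the use of the finite set $E$ in a pigeonhole argument goes back to [BH]. Lemma 3 is classical.

Lowering heights by simple reflections is the standard technique in the theory of the imaginary cone; see Kac [Ka, Chapter 5] and Dyer [Dy]. The cone $Z$ of Section 3 is the fundamental domain appearing there. For two roots with disjoint walls, the resulting normal form (Lemma 7) comes from that theory; see Dyer [Dy] and Fu [Fu]. Its connection with small roots, used for Theorem C, follows the treatment of fundamental dominances by Dyer, Hohlweg and Ripoll [DHR].

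Our contribution is Proposition 4 and its application to arbitrary finite sets of roots, whose sum need not lie in the imaginary cone.

## 2 Preliminaries

### 2.1 Notation and standard facts

Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$, equipped with the Tits form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. The group $W$ acts by $sv=v-2(v,\alpha_s)\alpha_s$ and preserves the form. For $v=\sum_s v_s\alpha_s$ put
$$\operatorname{ht}(v)=\sum_s v_s,\qquad \operatorname{supp}(v)=\{s: v_s\ne0\},$$
and write $v\ge0$ if all $v_s\geq 0$. The set of roots is $\Phi=\{w\alpha_s : w\in W,\ s\in S\}$, and $\Phi^+=\{\alpha\in\Phi:\alpha\ge0\}$.

For $J\subset S$ let $W_J=\langle J\rangle$ and $V_J=\operatorname{span}\{\alpha_s:s\in J\}$. Connectedness and components of $J$ refer to the Coxeter diagram. A connected set $K$ is *affine* if the form on $V_K$ is positive semidefinite and degenerate. Parabolic subgroups are the conjugates of the $W_J$, and the same terms are applied to them.

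We use the following textbook facts; see [Bo], [Hu] and [Da].

**(F1)** We have $\Phi=\Phi^+\sqcup-\Phi^+$. The map $\alpha\mapsto r_\alpha$ is a bijection from $\Phi^+$ to the set of reflections, and $wr_\alpha w^{-1}=r_{w\alpha}$. The root $w\alpha_s$ is positive if and only if $\ell(ws)>\ell(w)$, and $s$ permutes $\Phi^+\setminus\{\alpha_s\}$. The roots of $(W_J,J)$ are the roots in $V_J$, and these are exactly the roots $\alpha$ with $r_\alpha\in W_J$. In particular every root has connected support.

**(F2)** Every subset $X\subset W$ lies in a smallest parabolic subgroup $\operatorname{Pc}(X)$. If $\langle X\rangle$ is finite, so is $\operatorname{Pc}(X)$. If $W_J$ is finite, the form on $V_J$ is positive definite.

**(F3)** If $K$ is affine, then $W_K$ is a discrete reflection group of a Euclidean space of dimension $|K|-1\ge 1$. It splits as $L\rtimes W_0$, where $L\cong\mathbb Z^{|K|-1}$ is the translation subgroup and $W_0$ is finite. Parabolic subgroups properly contained in $W_K$ are finite. Every infinite discrete Euclidean reflection group has an affine direct component.

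**(F4)** The number $\mathbb Z\text{-rk}(W)$ is finite, because $W$ has finite virtual cohomological dimension.

### 2.2 Coefficients of roots

**Lemma 1.** *Every nonzero coefficient of a positive root is at least 1. For each $h$, only finitely many positive roots have height at most $h$.*

*Proof.* Consider the finitely many numbers $\sin(k\pi/m_{st})/\sin(\pi/m_{st})$ with $0<k<m_{st}<\infty$. Each is at least 1. Let $\Lambda$ be the set of finite sums of finite products of these numbers, including the empty sum 0 and the empty product 1. The nonzero elements of $\Lambda$ are at least 1, and $\Lambda\cap[0,h]$ is finite. By the usual formulas for dihedral groups, the positive roots of each $W_{\{s,t\}}$ have coefficients in $\Lambda$.

It suffices to show that every positive root $w\alpha_s$ has coefficients in $\Lambda$. We use induction on $\ell(w)$, the case $w=1$ being clear. Otherwise choose $t\in S$ with $\ell(wt)<\ell(w)$, so that $t\ne s$. Let $w'$ be a shortest element of $wW_{\{s,t\}}$. Then $\ell(w')<\ell(w)$, and $w'\alpha_s$ and $w'\alpha_t$ are positive. We have
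$$w\alpha_s=p\,w'\alpha_s+q\,w'\alpha_t,$$
where $p\alpha_s+q\alpha_t$ is a root of $W_{\{s,t\}}$. This root is positive because $w\alpha_s$ is. Thus $p,q\in\Lambda$, and the induction hypothesis finishes the proof. ∎

### 2.3 Sets of roots with few angles

Put
$$E=\{(\alpha,\beta):\alpha,\beta\in\Phi,\ \langle r_\alpha,r_\beta\rangle\text{ is finite}\}.$$
By (F2), any such pair of roots can be moved into a space $V_J$ with $W_J$ finite. Hence $E$ is a finite subset of $[-1,1]$. It contains $\pm1$, and such a pair has product 1 only if $\alpha=\beta$. Set $N=|E|^{|S|}$.

**Lemma 2.** *Let $F\subset\Phi$ satisfy $(\alpha,\beta)\in E\setminus\{1\}$ for all distinct $\alpha,\beta\in F$. Then $|F|\le N$.*

*Proof.* Choose a basis $B\subset F$ of the span of $F$. Suppose that $\alpha,\alpha'\in F$ have the same product with each element of $B$. Then $(\alpha',\alpha)=(\alpha,\alpha)=1$, so $\alpha=\alpha'$. Thus $F$ injects into $E^B$. ∎

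## 3 The height of a sum of roots

### 3.1 Null vectors

**Lemma 3.** *Suppose that $0\ne u\in V_J$, that $u\ge0$, and that $(u,\alpha_s)=0$ for all $s\in J$. Then $J$ has an affine component.*

*Proof.* Restricting $u$ to a component on which it is nonzero, we may assume that $J$ is connected. If $u_s=0$ for some $s\in J$, then $(u,\alpha_s)=0$ forces $u_t=0$ for every neighbour $t$ of $s$. Hence $u_s>0$ for all $s\in J$. Any $x\in V_J$ can therefore be written as $\sum_s\lambda_su_s\alpha_s$, and the equations $(u,\alpha_s)=0$ give
$$(x,x)=-\frac12\sum_{s\ne t}(\alpha_s,\alpha_t)\,u_su_t\,(\lambda_s-\lambda_t)^2\ \ge\ 0 .$$
So the form on $V_J$ is positive semidefinite, with $u$ in its radical. ∎

### 3.2 The height inequality

We use the Minkowski–Weyl theorem in the following form [Sc, §§7.2, 8.2]: a nonempty polyhedron $\{x:Mx\le m\}$ in a finite-dimensional real vector space is the sum of a compact polytope and the cone $\{x:Mx\le0\}$.

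**Proposition 4.** *There is a constant $C=C(W,S)>0$ with the following property. Let $v$ be a sum of positive roots whose support $J$ has no affine component, and suppose that $(v,\alpha_s)\le1$ for all $s\in J$. Then*
$$\operatorname{ht}(v)\le C\bigl(1+|(v,v)|\bigr).$$

*Proof.* As $S$ has finitely many subsets, we may fix $J$. Put
$$P=\{x\in V_J: x\ge0,\ (x,\alpha_s)\le1\text{ for all }s\in J\},$$
$$Z=\{u\in V_J: u\ge0,\ (u,\alpha_s)\le0\text{ for all }s\in J\}.$$
Then $P=P_0+Z$ for some compact $P_0\subset P$. Let $a$ be the maximum of $\operatorname{ht}$ on $P_0$.

By Lemma 3, the linear form $f(u)=-\sum_{s\in J}(u,\alpha_s)$ is strictly positive on $Z\setminus\{0\}$. The set $\{u\in Z:\operatorname{ht}(u)=1\}$ is compact, so there is $b>0$ with $\operatorname{ht}(u)\le bf(u)$ on $Z$. Both $a$ and $b$ depend only on $J$.

Now write $v=y+u$ with $y\in P_0$ and $u\in Z$. Since $y\ge0$,
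$$(v,y)=\sum_{s\in J}y_s(v,\alpha_s)\le\operatorname{ht}(y)\le a .$$
By Lemma 1 we have $v_s\ge1$ for all $s\in J$, so
$$(v,u)=\sum_{s\in J}v_s(u,\alpha_s)\le-f(u).$$
Adding these inequalities gives $f(u)\le a-(v,v)$. Therefore
$$\operatorname{ht}(v)=\operatorname{ht}(y)+\operatorname{ht}(u)\le a+b\bigl(a-(v,v)\bigr).\qquad ∎$$

### 3.3 Sets of least height

For a finite set $F\subset\Phi^+$ and $w\in W$ put
$$v_F=\sum_{\alpha\in F}\alpha,\qquad w*F=(wF\cup-wF)\cap\Phi^+.$$
The action $*$ corresponds to conjugation of sets of reflections. Call $F$ *$J$-minimal* if $\operatorname{ht}(v_F)\le\operatorname{ht}(v_{w*F})$ for all $w\in W_J$. By Lemma 1, every $W_J$-orbit contains a $J$-minimal set.

**Lemma 5.** *Let $F$ be $J$-minimal and $s\in J$. Then $(v_F,\alpha_s)\le1$. If $\alpha_s\notin F$, then $(v_F,\alpha_s)\le0$.*

*Proof.* Let $\chi=1$ if $\alpha_s\in F$ and $\chi=0$ otherwise. The only positive root made negative by $s$ is $\alpha_s$, so
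$$v_{s*F}=sv_F+2\chi\alpha_s=v_F+2\bigl(\chi-(v_F,\alpha_s)\bigr)\alpha_s.$$
Minimality gives $(v_F,\alpha_s)\le\chi$. ∎

## 4 Conjugacy classes of 2-spherical subgroups

### 4.1 Proof of Theorem B

After conjugation, $\operatorname{Pc}(T)=W_J$, where $J$ has no affine component. Put
$$F=\{\alpha\in\Phi^+: r_\alpha\in\operatorname{Pc}(t)\text{ for some }t\in T\}\subset V_J .$$
For $\alpha,\beta\in F$, the reflections $r_\alpha$ and $r_\beta$ lie in some $\operatorname{Pc}(\{t,t'\})$, which is finite by (F2). Lemma 2 gives $|F|\le N$. Since $E\subset[-1,1]$, it follows that $|(v_F,v_F)|\le N^2$.

Conjugating $T$ by $w\in W_J$ replaces $F$ by $w*F$. We may thus assume that $F$ is $J$-minimal.

Each $\operatorname{Pc}(t)$ is generated by reflections, so $T\subset W_{\operatorname{supp}(v_F)}$. Hence $\operatorname{supp}(v_F)=J$. Lemma 5 and Proposition 4 now give
$$\operatorname{ht}(v_F)\le C(1+N^2).$$

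Let $R$ be the set of reflections whose positive root has height at most $C(1+N^2)$. It is finite by Lemma 1. Each $t\in T$ lies in the finite group $\operatorname{Pc}(t)$, which is generated by a subset of $R$. The union of all finite subgroups generated by subsets of $R$ is a finite set that depends only on $(W,S)$, and it contains $T$. ∎

### 4.2 Affine components of the parabolic closure

**Lemma 6.** *Let $\Gamma$ be a 2-spherical subgroup with $\operatorname{Pc}(\Gamma)=W_J$. Let $K$ be an affine component of $J$, and let $p\colon W_J=W_K\times W_{J\setminus K}\to W_K$ be the projection. Then $p(\Gamma)$ is infinite and $|K|\ge3$.*

*Proof.* If $p(\Gamma)$ were finite, (F2) applied to $W_K$ would give $w\in W_K$ and $I\subsetneq K$ with $p(\Gamma)\subset wW_Iw^{-1}$. Then $\Gamma$ would lie in the parabolic subgroup $wW_{I\cup(J\setminus K)}w^{-1}\subsetneq W_J$, a contradiction.

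If $|K|=2$, then $W_K$ is infinite dihedral, and its finite subgroups have order at most 2. A 2-spherical subset of $W_K$ then has at most one nontrivial element, which is an involution. So $p(\Gamma)$ would be finite. ∎

### 4.3 Proof of Theorem A

We first prove the four finiteness assertions. Let $\Gamma$ be a subgroup covered by one of them, conjugated so that $\operatorname{Pc}(\Gamma)=W_J$. By Theorem B it suffices to show that $J$ has no affine component.

Suppose that $K$ is one. Let $p$ be as in Lemma 6, and let $L$ be the translation subgroup of $W_K$. Then $L$ is normal in $W_J$. By Lemma 6, the group $p(\Gamma)$ is infinite and $L$ has rank $|K|-1\ge2$. We reach a contradiction in each case.

*Part 1.* The existence of $W_K$ is excluded by the hypothesis.

*Part 2.* Every reflection of $W_J$ lies in $W_K$ or in $W_{J\setminus K}$. So $\Gamma$ is the direct product of the reflection subgroups $p(\Gamma)$ and $\Gamma\cap W_{J\setminus K}$. As $p(\Gamma)$ is infinite, $\Gamma\cap L$ is a nontrivial free abelian normal subgroup of $\Gamma$. By (F3), $\Gamma$ also has an affine direct component. Both versions of the hypothesis are contradicted.

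*Part 3.* The group $\Gamma\cap L$ is free abelian and normal in $\Gamma$, hence trivial. Choose a free abelian subgroup $H\subset\Gamma$ of largest rank. The group $L\times W_{J\setminus K}$ centralizes $L$ and has finite index in $W_J$. Passing to a finite index subgroup of $H$, we may therefore assume that $H$ centralizes $L$. Then $HL\cong H\times L$ is free abelian of rank at least $\mathbb Z\text{-rk}(\Gamma)+2>\mathbb Z\text{-rk}(W)$, which is impossible.

*Part 4.* The group $W_{J\setminus K}$ centralizes $W_K$, so it is finite. Thus $L$ has finite index in $W_J$, and $\Gamma$ is infinite and virtually abelian, contrary to the hypothesis.

It remains to prove the converse in part 1. Let $K$ be affine with $|K|\ge3$, and write $W_K=L\rtimes W_0$. By (F3), $K$ is a 2-spherical set. For $n\ge1$, the subgroup $\Gamma_n=nL\rtimes W_0$ is isomorphic to $W_K$, so it is 2-spherical. Since it is infinite, (F3) gives $\operatorname{Pc}(\Gamma_n)=W_K$. The index
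$$[\operatorname{Pc}(\Gamma_n):\Gamma_n]=n^{|K|-1}$$
is invariant under conjugation in $W$. Hence the $\Gamma_n$ are pairwise non-conjugate. ∎

*Remark.* We proved part 2 under each version of its hypothesis, without using their equivalence. That equivalence is a separate, known fact about Coxeter groups. An affine component supplies a normal lattice. Conversely, an infinite irreducible non-affine Coxeter group of finite rank has no nontrivial amenable normal subgroup [Co]. So in the absence of affine components, a normal free abelian subgroup lies in the product of the finite components and is trivial.

## 5 Pairs of disjoint walls

We identify the root $\alpha$ with the half-space of the Davis complex whose vertices are the $w\in W$ with $w^{-1}\alpha\in\Phi^+$, and write $\partial\alpha$ for its wall. The positive roots are then the half-spaces containing the vertex 1. We need one more standard fact; see [Kr, §1.4].

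**(F5)** For roots $\alpha\ne\pm\beta$ the following are equivalent: the walls $\partial\alpha$ and $\partial\beta$ meet; the group $\langle r_\alpha,r_\beta\rangle$ is finite; $|(\alpha,\beta)|<1$. Moreover, one of two roots $\alpha,\beta$ contains the other if and only if $(\alpha,\beta)\ge1$.

In particular, $E$ contains every product of two roots that lies in $[-1,1]$.

### 5.1 Minimal pairs

**Lemma 7.** *Let $\{\alpha,\beta\}$ be an $S$-minimal pair of positive roots with disjoint walls, and let $v=\alpha+\beta$. Then $(v,\alpha_s)\le0$ for all $s\in S$, and $(\alpha,\beta)\le-1$. The support of $v$ is connected, and it is affine if and only if $(\alpha,\beta)=-1$.*

*Proof.* By Lemma 5, the first assertion needs proof only when $\alpha_s\in\{\alpha,\beta\}$. In that case the lemma gives $1+(\alpha,\beta)=(v,\alpha_s)\le1$. As $|(\alpha,\beta)|\ge1$, we get $(\alpha,\beta)\le-1$, and so $(v,\alpha_s)\le0$. Consequently, in all cases,
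$$2+2(\alpha,\beta)=(v,v)=\sum_sv_s(v,\alpha_s)\le0 .$$

The roots $\alpha$ and $\beta$ have connected supports and are not orthogonal, so $J=\operatorname{supp}(v)$ is connected. If $(v,v)<0$, then $J$ is not affine. If $(v,v)=0$, then every term of the sum vanishes, and $J$ is affine by Lemma 3. ∎

### 5.2 Small roots

A positive root is *small* if it contains no other positive root. The parallel wall theorem of [BH] is usually stated in the following form.

**Lemma 8** (Brink–Howlett). *There are finitely many small roots.*

*Proof.* Simple roots are small: a positive root contained in $\alpha_s$ contains the vertex 1 but not the vertex $s$, so it equals $\alpha_s$. By (F5), two distinct small roots have product less than 1. Hence a small root $\alpha$ satisfies $(\alpha,\alpha_s)\le1$ for all $s$.

If the connected set $\operatorname{supp}(\alpha)$ is not affine, Proposition 4 gives $\operatorname{ht}(\alpha)\le2C$, which leaves finitely many possibilities. Distinct small roots with the same affine support have product in $[-1,1)$, by the Cauchy–Schwarz inequality. By Lemma 2 there are at most $N$ of them for each such support. ∎

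### 5.3 Proof of Theorem C

Consider two disjoint walls that no third wall separates. After applying an element of $W$, their positive roots $\alpha,\beta$ form an $S$-minimal pair. We claim that $\alpha$ and $\beta$ are small.

Suppose that $\gamma\subsetneq\alpha$ is a positive root. Then $(\gamma,\alpha)\ge1$, while $(\gamma,\alpha+\beta)\le0$ by Lemma 7. Thus $(\gamma,-\beta)\ge1$, so one of $\gamma$ and $-\beta$ contains the other. The vertex 1 lies in $\gamma$ and not in $-\beta$. Hence
$$-\beta\subsetneq\gamma\subsetneq\alpha,$$
and $\partial\gamma$ separates the two walls, a contradiction. The same argument applies to $\beta$.

By Lemma 8, we may now take for $Q$ any positive number exceeding all distances between walls of small roots. ∎

### 5.4 Proof of Theorem D

By (F5), $c=(\gamma_0,\gamma_n)\ge1$ and the walls $\partial\gamma_i$ are pairwise disjoint. After applying an element of $W$, the positive roots $\alpha=\pm\gamma_n$ and $\beta=\pm\gamma_0$ form an $S$-minimal pair. By Lemma 7, $(\alpha,\beta)<0$. So exactly one of $\gamma_0,\gamma_n$ contains the vertex 1, and it must be the larger. Thus $\alpha=\gamma_n$ and $\beta=-\gamma_0$.

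The vertex $r_\beta$ lies in $\gamma_0$, and the vertex $r_\alpha$ lies outside $\gamma_n$. Hence all $n+1$ walls $\partial\gamma_i$ separate these two vertices. Put $v=\alpha+\beta$ and $J=\operatorname{supp}(v)$.

*Suppose that $c=1$.* Then $J$ is affine by Lemma 7. An edge path from $r_\alpha$ to $r_\beta$ in the Cayley graph of $W_J$ crosses only walls of reflections of $W_J$. So every $r_{\gamma_i}$ lies in $W_J$. Any two of these reflections generate an infinite group, so their mirrors in the Euclidean space of (F3) are distinct and parallel. The discrete group they generate is therefore infinite dihedral.

*Suppose that $c>1$.* Then $J$ is connected and not affine, and $(v,v)=2-2c$. Lemma 7 and Proposition 4 give
$$\operatorname{ht}(\alpha)+\operatorname{ht}(\beta)\le C(2c-1).\tag{$*$}$$
By Lemma 1, $c$ can take only finitely many values in $(1,2]$. So $c\ge1+\eta$ for some $\eta=\eta(W,S)>0$.

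Let $\delta\le1$ be the least positive element of $E$. Every positive product of two roots is at least $\delta$. We claim that
$$\delta\,\ell(r_\phi)\le\operatorname{ht}(\phi)\qquad\text{for all }\phi\in\Phi^+.$$
This is clear for simple roots. If $\phi$ is not simple, the equation $(\phi,\phi)=1$ provides $s\in S$ with $(\phi,\alpha_s)>0$. Then $s\phi$ is positive, $\operatorname{ht}(s\phi)\le\operatorname{ht}(\phi)-2\delta$ and $\ell(r_\phi)\le\ell(r_{s\phi})+2$. The claim follows by induction on the height.

Counting the walls between $r_\alpha$ and $r_\beta$ and using $(*)$, we obtain
$$n<\ell(r_\alpha)+\ell(r_\beta)\le\frac C\delta\,(2c-1)\le\frac C\delta\Bigl(2+\frac1\eta\Bigr)(c-1).$$
This is the first alternative, with $\varepsilon=\delta\eta/\bigl(C(2\eta+1)\bigr)$. ∎

## References

[Bo] N. Bourbaki, *Groupes et algèbres de Lie, Chapitres 4, 5 et 6*, Masson, 1981.

[Br] B. Brink, The set of dominance-minimal roots, *J. Algebra* 206 (1998), 371–412.

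[BH] B. Brink and R. B. Howlett, A finiteness property and an automatic structure for Coxeter groups, *Math. Ann.* 296 (1993), 179–190.

[Ca] P.-E. Caprace, Conjugacy of 2-spherical subgroups of Coxeter groups and parallel walls, *Algebr. Geom. Topol.* 6 (2006), 1987–2029.

[CM] P.-E. Caprace and B. Mühlherr, Reflection triangles in Coxeter groups and biautomaticity, *J. Group Theory* 8 (2005), 467–489.

[Co] Y. de Cornulier, Semisimple Zariski closure of Coxeter groups, *J. Group Theory* 12 (2009), 79–94.

[Da] M. W. Davis, *The geometry and topology of Coxeter groups*, Princeton University Press, 2008.

[Dy] M. Dyer, Imaginary cone and reflection subgroups of Coxeter groups, arXiv:1210.5206.

[DHR] M. Dyer, C. Hohlweg and V. Ripoll, Imaginary cones and limit roots of infinite Coxeter groups, *Math. Z.* 284 (2016), 715–780.

[Fu] X. Fu, Coxeter groups, imaginary cones and dominance, *Pacific J. Math.* 262 (2013), 339–363.

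[Hu] J. E. Humphreys, *Reflection groups and Coxeter groups*, Cambridge University Press, 1990.

[Ka] V. G. Kac, *Infinite dimensional Lie algebras*, third edition, Cambridge University Press, 1990.

[Kr] D. Krammer, *The conjugacy problem for Coxeter groups*, thesis, Utrecht, 1994; also *Groups Geom. Dyn.* 3 (2009), 71–171.

[KT] C. Kristof-Tessier, CAT(0) Coxeter cell complexes, bipodality and the parallel wall property, arXiv:2611.17473.

[NR] G. A. Niblo and L. D. Reeves, Coxeter groups act on CAT(0) cube complexes, *J. Group Theory* 6 (2003), 399–413.

[Sc] A. Schrijver, *Theory of linear and integer programming*, Wiley, 1986.
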